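# Unimodular triangulations of four-dimensional lecture hall simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hibi, Olsen and Tsuchiya conjectured that the lecture hall simplex of any sequence of positive integers has a unimodular triangulation. The published results on this conjecture place arithmetic conditions on the sequence. We prove it for all sequences of length at most four. To do so we introduce a family of lattice polytopes, each a twisted join of two polytopes of dimension at most two, on which one can run a version of the Euclidean algorithm. The resulting pieces all share one edge, and we show that they can be triangulated so as to agree on every face through this edge. As a consequence we obtain crepant resolutions for a family of five-dimensional abelian quotient singularities.

## Introduction

Unimodular triangulations of lattice polytopes are studied in Ehrhart theory, commutative algebra and toric geometry, see the survey [HPPS]. Such a triangulation implies the integer decomposition property, realizes the $h^*$-vector as the $h$-vector of a simplicial complex and gives a crepant resolution of a toric singularity. Its existence is a delicate matter even in small dimension: there are lattice tetrahedra with the integer decomposition property and no unimodular triangulation ([FZ]).

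One family for which existence is in question comes from the lecture hall partitions of Bousquet-Mélou and Eriksson ([BE]). For a sequence $s=(s_1,\dots,s_n)$ of positive integers the *lecture hall simplex* is
$$P(s)=\Big\{x\in\mathbb R^n\ \Big|\ 0\le \frac{x_1}{s_1}\le\dots\le\frac{x_n}{s_n}\le 1\Big\}.$$
Its $h^*$-polynomial is the real-rooted $s$-Eulerian polynomial ([SS, SV]), and it has recently been related to Lakshmibai–Seshadri paths and degenerations of Schubert varieties ([CCFL]). Hibi, Olsen and Tsuchiya ([HOT], see also [O]) conjectured that *every $P(s)$ has a unimodular triangulation*.

Several cases of the conjecture are known. Triangulations for $s=(1,\dots,n)$ go back to [BBKSZ], and sequences in which each entry divides the next are treated in [HOT]. Brändén and Solus ([BS]) settled the case $s_{i+1}-s_i\in\{0,1\}$ and proved the integer decomposition property for all $s$. Further classes were found by Caicedo, Juhnke and Poullot ([CJP]). All of these triangulation results restrict the arithmetic of the sequence. Our goal is to treat arbitrary sequences of length four.

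It is natural to cut $P(s)$ into smaller polytopes and argue by induction. The difficulty is that two adjacent pieces must then be triangulated in the same way along their common facet. We therefore work in a larger family in which this can be controlled. It is based on the following notion.

**Definition.** Let $Q_0$ and $Q_1$ be lattice polytopes with convex hull $S$. We call $S$ their *twisted join of index $b$* if there are lattice points $o_i\in\operatorname{aff}Q_i$ with $o_1-o_0=bw$, where $w$ together with lattice bases for $Q_0$ and $Q_1$ is a lattice basis for $S$.

A *cell* is a twisted join of dimension at most four in which each $Q_i$ is a point, a segment, a parallelogram or a triangle of a particular form (Definition 2.2.1). Each $Q_i$ has a distinguished vertex, and the edge joining these two vertices is the *spine* of the cell.

**Theorem A.** Every cell has a unimodular triangulation. These triangulations can be chosen so that the triangulation induced on a proper face containing the spine depends only on that face, viewed as a cell.

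The strength of this statement lies in its second sentence, which lets one glue cells together. We use it to prove our main result.

**Theorem B.** For $n\le4$ and all positive integers $s_1,\dots,s_n$ the simplex $P(s_1,\dots,s_n)$ has a unimodular triangulation.

This also gives new cases of the conjecture in every higher dimension (Corollary 3.3.1) and crepant resolutions of certain quotients of $\mathbb C^5$ (Corollary 3.3.2). We do not prove the conjecture for all sequences of length $n\ge5$, and we do not claim that our triangulations are regular or flag.

The proof uses two known ideas. One is the triangulation of chimneys ([HPPS, Theorem 2.8]), which was applied to lecture hall simplices in [HOT]. The other is to induct on a lattice index while keeping subdivisions consistent on faces, as in the theorem of Knudsen, Mumford and Waterman ([KKMS]). That theorem dilates the polytope, which we are not free to do.

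Section 1 fixes conventions and recalls chimneys. In Section 2 we define cells and show how to extend a triangulation from the core of a cell to the whole cell. In Section 3 we prove both theorems and explain where the method stops.

## 1. Preliminaries

### 1.1. Lattice polytopes and lecture hall simplices

A *lattice basis for* a lattice polytope $Q$ is a basis of the group of integer vectors parallel to $Q$. An affine function on $\operatorname{aff}Q$ is *integral* if it takes integer values at lattice points. A lattice simplex is *unimodular* if the edge vectors at one of its vertices form a lattice basis for it. All triangulations are face-to-face. A unimodular triangulation induces one on each face, and every lattice segment or polygon has one.

The vertices of $P(s)$ are the points $(0,\dots,0,s_{i+1},\dots,s_n)$ for $0\le i\le n$. Hence a lattice simplex is unimodularly equivalent to $P(s)$ exactly when its vertices $v_0,\dots,v_n$ can be ordered so that
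$$v_i-v_{i-1}=s_iu_i\qquad(1\le i\le n)\tag{1.1}$$
for some lattice basis $u_1,\dots,u_n$ for the simplex. We then say that it has *type* $s$. Reversing the order of the vertices reverses the type.

### 1.2. Chimneys

Let $f$ be an integral affine function whose linear part equals $1$ on an integer vector $e$. Let $B\subset\{f=0\}$ be a lattice polytope and let $u\ge0$ be an integral affine function on $B$. The *chimney* over $B$ in direction $e$ with top $u$ is
$$C=\{x+te\mid x\in B,\ 0\le t\le u(x)\}.$$
A *step* is a segment $[p,p+e]\subset C$ with $p$ a lattice point. Every step lies over a lattice point of $B$.

Fix a unimodular triangulation $T$ of $B$ and a total order on the steps in which $[p,p+e]$ always precedes $[p+e,p+2e]$. For $\sigma\in T$ put a token on each vertex of $\sigma$ and go through the steps over these vertices in order. Each step moves one token by $e$. To this step we attach the simplex spanned by the positions of all tokens before and after the move.

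The following is a form of the construction in [HPPS, Theorem 2.8]. We include the proof because we need to keep track of the order.

**Lemma 1.2.1.** These simplices, their faces and $T$ form a unimodular triangulation of $C$, the *chimney triangulation* over $T$. It has the following properties.

(a) Over a subcomplex of $T$ it is the chimney triangulation over that subcomplex.

(b) Let $u'$ be integral affine with $0\le u'\le u$, and suppose that no simplex has vertices strictly on both sides of the graph of $u'$. Then the parts of $C$ below and above the graph carry the chimney triangulations over $T$ and over the copy of $T$ on the graph. The hypothesis holds if all steps below the graph precede all steps above it.

*Proof.* The simplex attached to a step has an edge vector $e$ and projects along $e$ onto the unimodular simplex $\sigma$, so it is unimodular. The successive positions of the tokens span the graphs of an increasing sequence of affine functions on $\sigma$, going from $0$ to $u$. Our simplices are the regions between consecutive graphs, so they triangulate the part of $C$ over $\sigma$. Forgetting some of the tokens gives the same construction for a face of $\sigma$. Hence the triangulations for different $\sigma$ fit together, and (a) holds.

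In (b), the simplex attached to a step below the graph must lie weakly below the graph. Therefore all earlier steps over $\sigma$ are below the graph too. So over each $\sigma$ the steps below the graph come first, which gives the claim. The last sentence of (b) is clear. $\square$

## 2. Cells

In this section and in Subsections 3.1 and 3.2 all polytopes lie in $\mathbb R^4$.

### 2.1. Twisted joins

We write $S=Q_0*Q_1$ for a twisted join and keep the notation $b,o_0,o_1,w$ from its definition. The affine function equal to $0$ on $Q_0$ and to $1$ on $Q_1$ takes the set of values $\frac1b\mathbb Z$ on lattice points. Thus the index $b\ge1$ is determined by $Q_0$ and $Q_1$.

A point $p\in\operatorname{aff}Q_i$ is *marked* if $p-o_i\in b\mathbb Z^4$. By the basis condition, the pairs of marked points are exactly the pairs that can serve as $(o_0,o_1)$. We will use the following observation.

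**Lemma 2.1.1.** Let $\varphi$ be an integral affine function on $\operatorname{aff}Q_i$ whose value at a marked point is divisible by $b$. Then its affine extension to $\operatorname{aff}S$ that vanishes on $Q_{1-i}$ is integral.

*Proof.* Its linear part takes integer values on the bases for $Q_0$ and $Q_1$, and takes the value $\pm\varphi(o_i)/b$ on $w$. $\square$

### 2.2. Blocks, cells and spinal faces

A *block* is one of the following lattice polytopes with a distinguished vertex $t$, its *tip*. The numbers $a,a',k$ are positive integers, and the vectors $e,e'$ that occur form a lattice basis for the block.

- The *point* $t$.
- The *segment* $t+[0,a]e$.
- The *box* $t+[0,a]e+[0,a']e'$.
- The *triangle* $\operatorname{conv}(t,z_0,z_k)$ of *height* $a$ and *width* $k$, where $z_i=t+a(e+ie')$ for $0\le i\le k$. Its *base* is $[z_0,z_k]$. It is *narrow* if $k=1$ and *wide* otherwise.

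Blocks other than wide triangles are called *plain*. The *sides* of a block are its facets that contain the tip. They are again blocks with the same tip.

**Definition 2.2.1.** A *cell* is a twisted join of two blocks in which each block has a *foot*. A foot is a marked point located as follows.

- For a point, a segment or a box it is $t$, $t+ae$ or $t+ae+a'e'$, respectively.
- For a narrow triangle it is a point of the base.
- For a wide triangle it is a point in the relative interior of the base.

The unordered pair of blocks, with their tips, is part of the data of a cell. A cell is *plain* if both of its blocks are plain. The edge joining the two tips is the *spine*, and a face containing the spine is *spinal*. Each spinal facet is obtained by replacing one block by one of its sides.

Let $S=Q_0*Q$ be a cell of index $b$, let $o$ be a foot of $Q$ and let $G$ be a side of $Q$. Write $o_G$ for the endpoint of $G$ other than the tip, or for the tip if $G$ is a point. From the list of blocks we see that
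$$o_G=o+j_Gv_G,\tag{2.1}$$
where $j_G\ge0$ is an integer and $v_G$ completes a lattice basis for $G$ to one for $Q$. For a triangle $v_G=\pm e'$. The point $o$ lies on every facet of $Q$ that is not a side. Hence, when $\dim Q\geq 1$, the simplices $\operatorname{conv}(o,G)$ with $j_G>0$ triangulate $Q$.

**Lemma 2.2.2.** The facet $Q_0*G$ is a cell of index $g=\gcd(b,j_G)$, and the marked points of $Q_0$ remain marked in it. Consequently, every spinal face of $S$ is a cell whose index divides $b$.

*Proof.* Let $o_0$ be a foot of $Q_0$ and write $o-o_0=bw$. Then $o_G-o_0=bw+j_Gv_G=gw'$ with $w'$ primitive in $\mathbb Zw+\mathbb Zv_G$. So the facet is a twisted join of index $g$ in which $o_0$ and $o_G$ are marked. Points congruent to $o_0$ modulo $b$ are congruent to it modulo $g$. $\square$

### 2.3. Cores and extensions

Let $S$ be a cell of index $b$. Let $e_1,\dots,e_r$ be the primitive edge vectors of its plain blocks at their tips. To each $e_i$ we attach two affine functions on $S$, both vanishing on the other block:

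- $\lambda_i$ equals $1$ on the block of $e_i$;
- $\xi_i$ restricts on this block to the $e_i$-coordinate centered at the tip.

Let $\rho_i\in[0,b)$ be the residue modulo $b$ of the value of $\xi_i$ at a foot of the block.

Call a tuple $c=(c_1,\dots,c_r)$ of nonnegative integers *admissible* if $c_i\equiv\rho_i\pmod b$ for all $i$ and each plain block contains the point whose coordinates are the corresponding $c_i$. Put
$$S(c)=S\cap\{\xi_i\le c_i\lambda_i\text{ for all }i\}.$$
This is obtained by replacing each plain block by a box, a segment or a point. It is a cell of index $b$, of smaller dimension if some $c_i=0$.

**Definition 2.3.1.** The *core* of $S$ is the cell $S^\circ=S(\rho_1,\dots,\rho_r)$. The cell $S$ is *reduced* if $S=S^\circ$ and the base of its wide triangle, if there is one, contains only one marked point.

All the cells $S(c)$ have the core $S^\circ$. In a reduced cell $0<j_G<b$ for every side $G$ of either block.

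We now describe how to *extend* a unimodular triangulation from $S(c)$ to $S$. Drop the inequalities $\xi_i\le c_i\lambda_i$ one at a time. Dropping the $i$th one attaches a chimney in direction $e_i$ along the face $\{\xi_i=c_i\lambda_i\}$. Its top is given by $\xi_i=a\lambda_i$ for an edge of length $a$ of a segment or a box, and by $\xi_i+\xi_{i'}=a\lambda_i$ for a narrow triangle of height $a$. The bottom and the top are integral by Lemma 2.1.1.

To order the steps of this chimney, choose an affine function $h$ that vanishes on the spine and is positive on the rest of $S$. Order the steps lexicographically by the values of
$$(\xi_i/\lambda_i,\ \lambda_i,\ h)\tag{2.2}$$
at their midpoints, breaking any remaining ties arbitrarily. Then apply Lemma 1.2.1.

For a plain cell of dimension at most three we have $r\le2$, and $h$ is a positive combination of the $\xi_i$. In this case (2.2) leaves no ties and the order does not depend on $h$.

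**Lemma 2.3.2.** Let $S$ be a plain cell of dimension at most three and let $T$ be a unimodular triangulation of $S^\circ$. The extension of $T$ to $S$ does not depend on the order of the directions. For every admissible $c$ it coincides with the result of extending $T$ first to $S(c)$ and then to $S$.

*Proof.* In direction $e_i$ the steps below the hyperplane $\xi_i=c_i\lambda_i$ precede those above it. So for $r\le1$ the claim follows from Lemma 1.2.1(b).

Let $r=2$ and put
$$X=\xi_1-\rho_1\lambda_1,\qquad Y=\xi_2-\rho_2\lambda_2,\qquad n_i=b\lambda_i.$$
Then $(X,Y,n_1)$ are lattice coordinates, and $n_2$ equals $n_1$ or $b-n_1$. We call the planes on which $n_1$ is an integer constant *levels*.

The planes $X=0$ and $Y=0$ cut $S$ into the core, two chimneys over faces of the core, and the region $D=S\cap\{X,Y\ge0\}$. By Lemma 1.2.1, each of the procedures in the statement gives these two chimneys their chimney triangulations over $T$. It remains to consider $D$.

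Take a large integer $N$. Triangulate the region $0\le X\le Nn_1$, $0\le Y\le Nn_2$, $0\le n_1\le b$ by starting from the segment $X=Y=0$ and building chimneys first in direction $e_1$ and then in direction $e_2$. Call the result $\Gamma$. We claim that $\Gamma$ does not change if the two directions are interchanged.

Say that a step in direction $e_1$ happens at time $\sigma$ if $X=\sigma n_1$ at its midpoint. Likewise, a step in direction $e_2$ happens at time $\tau$ if $Y=\tau n_2$ at its midpoint. Steps in the same direction on adjacent levels never happen at the same time, since $(2p+1)(n+1)\ne(2q+1)n$ by parity.

Consider two adjacent levels. Choose a time $\sigma$ at which an $e_1$-step happens on one of them, and a time $\tau$ at which an $e_2$-step does. Take the lattice points on these two levels that satisfy
$$|X-\sigma n_1|\le\tfrac12,\qquad |Y-\tau n_2|\le\tfrac12.\tag{2.3}$$
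If the two kinds of steps happen on different levels, these points span a tetrahedron of $\Gamma$. If they happen on the same level, the points span a pyramid over a unit square. The third entry of (2.2) splits this pyramid into two tetrahedra of $\Gamma$ along the diagonal on which $X+Y$ is constant. Every tetrahedron of $\Gamma$ arises in one of these ways. The description is symmetric, which proves the claim.

In particular, no simplex of $\Gamma$ crosses a plane $X=mn_1$ or $Y=mn_2$ with $m$ an integer. When $n_1=n_2=n$ the same holds for the plane $X+Y=mn$. Indeed, at a point satisfying (2.3) the integer $X+Y-mn$ equals $n(\sigma+\tau-m)+\varepsilon$ with $|\varepsilon|\le1$. Here $|\varepsilon|=1$ only at the two corners of a square that are off the splitting diagonal, and there $n>0$. So the integer is nonnegative if $\sigma+\tau>m$ and nonpositive if $\sigma+\tau<m$. If $\sigma+\tau=m$, it is nonzero at no more than one vertex of each tetrahedron.

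Now follow any of the procedures in the statement. Initially the triangulated part of $D$ is the segment $X=Y=0$. Each new chimney meets $D$ in a chimney bounded by planes of the kinds just considered. Since $\Gamma$ is a chimney triangulation in both directions, Lemma 1.2.1 shows inductively that the triangulated part of $D$ always carries the restriction of $\Gamma$. $\square$

### 2.4. Cutting wide triangles

Let $F$ be a cell of index $g$ whose blocks are a point and a wide triangle of height $a$. We single out some of the points $z_1,\dots,z_{k-1}$ as the *cut points* of $F$.

- If $g\le a$, all of them are cut points.
- If $g>a$, we choose one $z_i$ strictly between each two consecutive marked points of the base. If one of these two is an endpoint of the base, we choose the $z_i$ next to that endpoint. Otherwise we choose the lexicographically smallest candidate in $\mathbb R^4$.

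Two consecutive marked points cannot both be endpoints, because the base has an interior marked point. So the rule is unambiguous.

Cutting the triangle along the segment from its tip to a cut point divides $F$ into two cells of index $g$. For $g\le a$ this holds because a base of length $a$ contains a marked point, and a base of length at least $2a$ contains one in its interior. For $g>a$ each part either has an interior marked point or is narrow with a marked endpoint.

The cut points of the two parts are exactly the remaining cut points of $F$; for $g>a$, note that the new endpoint is not marked. After all cuts have been made, every piece is plain or reduced.

**Lemma 2.4.1.** Let $S=Q_0*Q$ be a cell of index $b$, where $Q$ is a wide triangle whose base contains at least two marked points. Let $t_0$ be the tip of $Q_0$. Then the spinal face $F=t_0*Q$ has a cut point that divides $Q$ into triangles $Q'$ and $Q''$ for which $Q_0*Q'$ and $Q_0*Q''$ are cells of index $b$.

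*Proof.* Let $g$ be the index of $F$ and let $a$ be the height of $Q$. By Lemma 2.2.2, $g$ divides $b$ and points marked in $S$ are marked in $F$. If $b\le a$, any of $z_1,\dots,z_{k-1}$ will do.

Suppose $b>a$, and let $p,p'$ be consecutive points of the base marked in $S$. They are not both endpoints.

If $p$ is an endpoint, take the $z_i$ next to it. It is a cut point of $F$ in both cases of the definition, and it lies strictly between $p$ and $p'$. One part is then narrow and contains $p$, while the other has $p'$ in the interior of its base.

If neither point is an endpoint, take any cut point strictly between them. One exists because $b>a$ when $g\le a$, and by construction when $g>a$. Then $p$ and $p'$ are interior to the two new bases. $\square$

## 3. Triangulations

### 3.1. Standard and compatible triangulations

We define two notions by induction on the dimension $d$. Suppose that every cell of dimension less than $d$ has been given a *standard* triangulation.

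**Definition 3.1.1.** A unimodular triangulation of a $d$-dimensional cell is *compatible* if it induces the standard triangulation on every proper spinal face.

Let $d\le3$, and suppose it is known that all $d$-dimensional cells have compatible triangulations. We then define the standard triangulations in dimension $d$.

1. For each reduced cell we choose one compatible triangulation once and for all.
2. For any other plain cell we extend the standard triangulation of its core.
3. Any remaining cell is the join of a point and a wide triangle. We cut it at all its cut points and give each piece its standard triangulation.

The next theorem shows that this induction can be carried out. It is the precise form of Theorem A.

**Theorem 3.1.2.** For $1\le d\le4$ every $d$-dimensional cell has a compatible triangulation. For $d\le3$ the rules above define compatible triangulations.

In the following three lemmas $S$ is a cell of dimension $d$ and index $b$, and the theorem is assumed in dimensions less than $d$.

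**Lemma 3.1.3.** Let $T$ be a compatible triangulation of $S^\circ$, taken to be the standard one if $\dim S^\circ<d$. Then any extension of $T$ to $S$ is compatible.

*Proof.* Let $F$ be a proper spinal face of $S$, of index $g$. Then $F\cap S^\circ$ is a spinal face of $S^\circ$ of dimension less than $d$, so $T$ is standard on it.

If $F$ contains a wide triangle, then its other block is a point. Hence $F\subset S^\circ$ and we are done.

Otherwise $F$ is plain, and we claim that $F\cap S^\circ=F(c)$ for a tuple $c$ that is admissible for $F$. The required congruences modulo $g$ follow from $g\mid b$, except when a block of $F$ is a side of a narrow triangle. Suppose this triangle has foot $t+\alpha_1e_1+\alpha_2e_2$ and the side is $\{\xi_1=0\}$. Then $j_G=\alpha_1$, so $g\mid\alpha_1$ by Lemma 2.2.2. The side has length $\alpha_1+\alpha_2\equiv\rho_2\pmod g$, as required.

By Lemma 1.2.1(a), the triangulation induced on $F$ is the extension to $F$ of the standard triangulation of $F(c)$. By Lemma 2.3.2 this is the standard triangulation of $F$. $\square$

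**Lemma 3.1.4.** In the setting of Lemma 2.4.1, compatible triangulations of $Q_0*Q'$ and $Q_0*Q''$ together form a compatible triangulation of $S$.

*Proof.* The two cells meet in a common spinal facet, on which both triangulations are standard. Hence they form a triangulation of $S$.

Every proper spinal face of $S$ is a proper spinal face of one of the two cells, with the exception of $F=t_0*Q$ when $Q_0$ is a segment. The face $F$ receives the standard triangulations of $t_0*Q'$ and $t_0*Q''$. We have cut at a cut point of $F$, and the cut points of the two parts are the remaining cut points of $F$. So their union is the standard triangulation of $F$. $\square$

The third lemma is the step of the Euclidean algorithm. It lowers the index without cutting any proper spinal face.

**Lemma 3.1.5.** Let $S$ be reduced and $d\ge3$. Then $S$ has a polyhedral subdivision into $d$-dimensional cells of index less than $b$ such that any two of them meet in a common spinal facet, and every spinal facet of $S$ is a spinal facet of one of them.

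*Proof.* First suppose that one block is a segment $[t_0,o_0]$ with tip $t_0$ and foot $o_0=t_0+ae$, so that $0<a<b$. Let $Q$ be the other block, with tip $t$ and foot $o$, and write $o-o_0=bw$. Let $k\ge1$ be the largest integer with $ka<b$. Put
$$z=o_0+kaw,\qquad \Delta=\operatorname{conv}(t_0,o_0,z).$$
Then $\Delta$ is a triangle block with tip $t_0$, height $a$ and width $k$.

The simplices $\operatorname{conv}(t_0,o_0,o,G)$, where $G$ runs over the one or two sides of $Q$, triangulate $S$. Divide each of them in two at the point $z$ of their common edge $[o_0,o]$, and merge the halves that contain $o$. We obtain a subdivision of $S$ into
$$S_0=\operatorname{conv}([t_0,z],Q)\qquad\text{and}\qquad S_G=\operatorname{conv}(\Delta,G).$$

We have $z-t_0=a(e+kw)$ and $o-z=(b-ka)w$. Hence $S_0$ is a cell of index $b-ka<b$ with feet $z$ and $o$.

Next consider $S_G$, and write $j=j_G$ and $v=v_G$ as in (2.1). For an integer $m$ the point $p=o-mjw$ satisfies
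$$o_G-p=j(v+mw).$$
The vectors $e$, $w$, $v+mw$ together with a lattice basis for $G$ form a lattice basis for $S$. So $S_G$ is a twisted join of $\Delta$ and $G$ of index $j<b$ in which $o_G$ and all such points $p$ are marked.

Choose $m$ so that $p=o_0+\beta w$ with $0<\beta\le j$. Since $j<b$ we also have $\beta\le b-j$, and therefore
$$0<\beta\le \frac b2\le\frac{(k+1)a}2\le ka.\tag{3.1}$$
The last inequality is strict for $k\ge2$. Thus $p$ is a foot of $\Delta$, and $S_G$ is a cell.

The intersections of the pieces are $S_0\cap S_G=[t_0,z]*G$ and, if $Q$ has two sides, $S_G\cap S_{G'}=\Delta*t$. These are common spinal facets. The spinal facets of $S$ are $t_0*Q$, which is a spinal facet of $S_0$, and $[t_0,o_0]*G$, which is a spinal facet of $S_G$.

If neither block is a segment, then the blocks are a point $t_0$ and a two-dimensional block $Q$ with tip $t$ and foot $o=t_0+bw$. For each side $G$ of $Q$, formula (2.1) shows that $[t_0,o]*G$ is a cell of index $j_G<b$ with feet $o$ and $o_G$. These two cells subdivide $S$ and meet in their spinal facet $[t_0,o]*t$. The spinal facets of $S$ are the faces $t_0*G$, and each is a spinal facet of one of the two cells. $\square$

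*Proof of Theorem 3.1.2.* We use induction on $d$. For $d\le2$ every unimodular triangulation is compatible. For $d\ge3$ we prove existence by induction on the index and, for a fixed index, on the volume. There are three cases.

- If $S\ne S^\circ$, the core has the same index and either smaller dimension or smaller volume. Apply Lemma 3.1.3.
- If $S=S^\circ$ is not reduced, Lemma 2.4.1 divides it into two cells of the same index and smaller volume. Apply Lemma 3.1.4.
- If $S$ is reduced, take compatible triangulations of the cells in Lemma 3.1.5. They are standard on the intersections, so they form a triangulation of $S$. Every proper spinal face of $S$ is a proper spinal face of one of these cells, so this triangulation is compatible.

Now let $d\le3$. The choices in rule 1 can be made by what we have just proved. Rule 2 gives compatible triangulations by Lemma 3.1.3. In rule 3, adjacent pieces meet in a common spinal facet, and every proper spinal face of the cell is a proper spinal face of a piece. So the triangulations of the pieces fit together to a compatible triangulation. $\square$

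### 3.2. Application to lecture hall simplices

Let $u_1,\dots,u_4$ be a basis of $\mathbb Z^4$, and let $v_0,\dots,v_4$ be lattice points satisfying (1.1) with $s=(a,b,c,d)$. For the sake of the induction we allow $a=0$ and $d=0$, while $b,c\ge1$. Put $P=\operatorname{conv}(v_0,\dots,v_4)$.

The *middle facet* of $P$ is
$$\Phi=\operatorname{conv}([v_0,v_1],[v_4,v_3]).$$
Since $v_3-v_1=bu_2+cu_3$, it is a plain cell of index $\gcd(b,c)$ with tips $v_0,v_4$ and feet $v_1,v_3$.

**Theorem 3.2.1.** The simplex $P$ has a unimodular triangulation that is standard on its middle facet.

*Proof.* We use induction on $a+b+c+d$. The statement is invariant under reversing the order of the vertices, so the following three cases suffice.

*Case 1: $a=0$.* Then $P=[v_0,v_2]*[v_4,v_3]$ is a cell of index $c$ with tips $v_0,v_4$, and $\Phi$ is a spinal facet of it. Apply Theorem 3.1.2.

*Case 2: $a\ge b$.* Replace $v_1$ by $v_1'=v_0+(a-b)u_1$. Since $v_2-v_1'=b(u_1+u_2)$, we obtain a simplex $P'\subset P$ of type $(a-b,b,c,d)$. Triangulate it by induction.

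The simplex $P$ is a twisted join of index $b$ of $[v_0,v_1]$ and $\operatorname{conv}(v_2,v_3,v_4)$, in which $v_1$ and $v_1'$ are marked. As in Subsection 2.3, $P$ is obtained from $P'$ by attaching a chimney in direction $u_1$. Triangulate this chimney using the order (2.2), with $h$ vanishing exactly on the edge $[v_0,v_4]$.

The middle facet of $P'$ is the cell $\Phi(a-b,d)$, where we omit the second entry if $d=0$. This tuple is admissible because $\gcd(b,c)$ divides $b$. By Lemma 1.2.1(a), the facet $\Phi$ receives the extension of the standard triangulation of $\Phi(a-b,d)$. By Lemma 2.3.2 this extension is standard.

*Case 3: $0<a<b\le c$ and $0<d<c$.* If $b<c$, let $k$ be the largest integer with $kd<c$. If $b=c$, let $k=1$. Put
$$z=v_3-kd\,u_3,\qquad\Delta=\operatorname{conv}(v_4,v_3,z).$$
Then $\Delta$ is a triangle block with tip $v_4$, height $d$ and width $k$. Dividing the edge $[v_2,v_3]$ at $z$ splits $P$ into
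$$P'=\operatorname{conv}(v_0,v_1,v_2,z,v_4)\qquad\text{and}\qquad S=\operatorname{conv}([v_0,v_1],\Delta).$$
Since $v_4-z=d(u_4+ku_3)$, the simplex $P'$ has type $(a,b,c-kd,d)$.

The simplex $S$ is a twisted join of index $b$ in which $v_1$ and the points $v_2+mbu_3$, $m\in\mathbb Z$, are marked. If $b<c$, one of these points is a foot of $\Delta$ by the estimate (3.1), with $(d,c,b)$ in place of $(a,b,j)$. If $b=c$, then $\Delta$ is narrow and $v_3$ is a foot. So $S$ is a cell.

The intersection $P'\cap S=[v_0,v_1]*[v_4,z]$ is the middle facet of $P'$ and a spinal facet of $S$. Triangulate $P'$ by induction and $S$ by Theorem 3.1.2. The two triangulations agree on the intersection. Their union is standard on $\Phi$, because $\Phi$ is another spinal facet of $S$. $\square$

Theorem B follows for $n=4$. A lecture hall simplex of smaller dimension is equivalent to a face of a four-dimensional one, so the theorem holds for all $n\le4$.

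**Example 3.2.2.** Let $s=(3,5,7,2)$, so that $P$ has normalized volume $210$. Case 3 splits $P$ into a simplex of type $(3,5,1,2)$ and a cell of index $5$ and volume $180$. The blocks of this cell are a segment of length $3$ and a triangle of height $2$ and width $3$. The base of the triangle has a single marked point, at distances $2$ and $4$ from its ends, so the cell is reduced. Lemma 3.1.5 divides it into three cells of indices $2$, $2$, $4$ and volumes $72$, $36$, $72$.

### 3.3. Consequences and higher dimensions

**Corollary 3.3.1.** The simplex $P(s)$ has a unimodular triangulation whenever $s$ can be built from sequences of length at most four by the following operations:

1. reversing a sequence;
2. appending a multiple of the last entry;
3. replacing two sequences $s'$ and $s''$ by $(s',1,s'')$.

*Proof.* The first operation does not change the simplex up to equivalence. As observed in [HOT], the second one builds a chimney over it, so Lemma 1.2.1 applies. By (1.1), the simplex $P(s',1,s'')$ is a twisted join of index $1$ of simplices of types $s'$ and $s''$. The join of their unimodular triangulations is then unimodular. $\square$

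**Corollary 3.3.2.** Let $s_1,\dots,s_4$ be positive integers and let $\zeta_i$ be a primitive $s_i$th root of unity. Let $G\subset SL_5(\mathbb C)$ be generated by the four diagonal matrices that have $\zeta_i,\zeta_i^{-1}$ in positions $i,i+1$ and $1$ elsewhere. Then $\mathbb C^5/G$ has a toric crepant resolution, not necessarily projective.

*Proof.* Let $v_0,\dots,v_4$ be the standard basis of $\mathbb Z^5$. The quotient is the toric variety of the cone spanned by these vectors, taken with respect to the lattice
$$\mathbb Z^5+\sum_{i=1}^4\mathbb Z\,\frac{v_i-v_{i-1}}{s_i}.$$
The vectors $v_0$ and $(v_i-v_{i-1})/s_i$ form a basis of this lattice. By (1.1), the cone is therefore the cone over $P(s)$ placed at height one. A unimodular triangulation of $P(s)$ subdivides it into smooth cones whose generators all have height one. The corresponding toric morphism is a crepant resolution. $\square$

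**Remark 3.3.3.** The main obstacle in higher dimensions is Lemma 3.1.5. Apart from the three-dimensional pyramids, it needs one block to be a segment, so that the point $z$ has to satisfy only one congruence. In dimension five one meets twisted joins of two polygons. There $z$ would have to satisfy a congruence for each of the two sides of one polygon, and such a point need not exist inside the segment $[o_0,o]$. We do not know how to subdivide these joins without cutting a proper spinal face.
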